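# Iterated stochastic integral mappings with arbitrary kernels: structure and rigidity of the limit class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maejima and Sato showed that, for certain scalar kernels, the ranges of the iterates of a stochastic integral mapping decrease to the closure of the stable laws. We prove a structure theorem for every kernel whose nonzero values are invertible matrices. For every square-integrable kernel on a bounded interval, the limit class is generated by Gaussian laws and linear images of operator-semistable laws. Compound Poisson laws are needed in addition only when the kernel is degenerate. If the kernel is strongly irreducible and not conformal, only stable laws remain, even when it takes just two values. For generic matrix kernels we determine the limit class exactly. The results on Lévy measures require no integrability assumption. We also obtain a noncommutative Pólya–Linnik characterization of stable laws.

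## 1. Introduction

A *kernel* is a measurable function $f:(0,\infty)\to GL_d(\mathbb R)\cup\{0\}$ that is not a.e. zero. Real-valued functions are the scalar case. For an infinitely divisible law $\mu$ on $\mathbb R^d$ with Lévy process $X^{(\mu)}$, put
$$\Phi_f\mu=\mathcal L\Big(\int_0^{\infty}f(s)\,dX^{(\mu)}_s\Big)$$
whenever the integral exists [S1]. Call $f$ *proper* if it is square integrable and vanishes outside a bounded interval. The problem is to determine
$$\mathfrak R_\infty(f)=\bigcap_{n\ge1}\operatorname{Range}(\Phi_f^n).$$
The *closure* of a class of laws is taken under convolution and weak convergence. The closure of the stable laws is denoted by $L_\infty$.

### Previous results

Building on work of Urbanik, Sato and Jurek, Maejima and Sato [MS] proved $\mathfrak R_\infty(f)=L_\infty$ for five classical kernels. They also proved it for positive proper scalar kernels whose values have a decreasing density.

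Further scalar families were treated in [MU1, MU2, S2, SU, MRU]. The limits found there are subclasses of $L_\infty$ or closures of semistable laws. Recently Zhao [Z] settled the two-valued scalar kernel and six scalar families left open in [S2]. The known matrix results concern powers of a single operator [SY, MSW]. I know of no earlier theorem for general matrix kernels, and of none that treats noncommuting values.

### New results

Let $\tau$ be the image under $f$ of Lebesgue measure on $\{f\ne0\}$. Let $\Sigma\subset GL_d(\mathbb R)$ be its support, and let $\Gamma$ be the semigroup with identity generated by $\Sigma$. The mapping $\Phi_f$ acts on Lévy measures by
$$T\nu=\int g_*\nu\;\tau(dg).$$
An *orbit* is a sequence $\boldsymbol\nu=(\nu_j)_{j\ge0}$ of Lévy measures with $\nu_j=T\nu_{j+1}$. A nonzero orbit is *extremal* if every orbit it dominates is a multiple of it.

Let $\mathfrak B(f)$ be the class of laws $\mu_0$ for which there are laws $\mu_1,\mu_2,\dots$ with $\mu_j=\Phi_f\mu_{j+1}$. Their Lévy measures form an orbit. Clearly $\mathfrak B(f)=\mathfrak R_\infty(f)$ if $\Phi_f$ is injective. Equality also holds for all proper kernels (Proposition 6.1). In the remaining case $\mathfrak R_\infty(f)$ need not be rigid (Example 7.3), and our results concern $\mathfrak B(f)$.

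A *flat factor* of $f$ is an irreducible subquotient of $\mathbb R^d$ under $\Gamma$ on which, for one inner product and one $\lambda>0$, all $g/\lambda$ with $g\in\Sigma$ are isometries. A scalar kernel has a flat factor exactly when $|f|$ is a.e. constant on $\{f\ne0\}$.

The operator $T$ also acts, by left multiplication, on measures $\rho$ on the $d\times k$ matrices. We write $\rho^R$ for the image of $\rho$ under $Y\mapsto YR$.

**Theorem 1 (all kernels).** *Every nonzero orbit is an integral of extremal orbits. If $\boldsymbol\nu$ is extremal, then $\nu_0$ is the first-column marginal of a Lévy measure $\rho$ on the $d\times k$ matrices, for some $k\le d$, such that:*

1. *$T^p\rho=\kappa\rho^Q$ for some $p\ge1$, $\kappa>0$ and $Q\in GL_k(\mathbb R)$;*
2. *either $\rho^R=\chi\rho$ for some $R\in GL_k(\mathbb R)$ and $\chi>1$, or else $\rho$ is finite and $f$ has a flat factor.*

*Conversely, the first-column marginal of any Lévy measure satisfying (1) begins an orbit.*

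The identity $\rho^R=\chi\rho$ makes $\rho$ the Lévy measure of an operator-semistable law.

**Corollary 2.** *For every proper kernel, $\mathfrak R_\infty(f)$ is the closure of those of its members that are Gaussian, linear images of operator-semistable laws in dimension at most $d^2$, or shifted compound Poisson. The last type can be omitted if $f$ has no flat factor.*

Call $f$ *strongly irreducible* if $\Gamma$ preserves no finite union of nonzero proper subspaces. Call it *conformal* if $\Gamma$ consists of similarities for some inner product. Call it *proximal* if some element of $\Gamma$ has a simple eigenvalue strictly larger in modulus than all the others.

**Theorem 3 (rigidity).** *Let $f$ be strongly irreducible and not conformal. Then every extremal orbit consists of $\alpha$-stable Lévy measures, for a single $\alpha\in(0,2)$. Hence $\mathfrak B(f)\subset L_\infty$. If $f$ is proper, $\mathfrak R_\infty(f)$ is the closure of the stable laws it contains.*

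**Theorem 4 (the generic limit class).** *Let $d\ge2$. Let $f$ be proper, strongly irreducible and proximal, with $\int f\,ds$ invertible. There are a covariance matrix $A_*\neq0$ and a Borel family of $\alpha$-stable Lévy measures $s_\alpha$, $0<\alpha<2$, such that $\mathfrak R_\infty(f)$ consists exactly of the laws with triplet*
$$\Big(cA_*,\ \int s_\alpha\,m_+(d\alpha)+\int\check s_\alpha\,m_-(d\alpha),\ \gamma\Big).$$
*Here $c\ge0$, $\gamma\in\mathbb R^d$, $m_\pm$ are finite measures on $(0,2)$, and $\check s_\alpha$ is the reflection of $s_\alpha$ in the origin.*

Thus in every dimension the generic limit class has the same jump parameters as $L_\infty(\mathbb R)$. Theorem 4 applies, for example, to a proper kernel with the two values $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. By contrast, a scalar kernel with two positive values always leaves non-stable semistable laws.

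**Corollary 5.** *Let $A_1,\dots,A_N$ be invertible matrices of norm less than $1$ forming a strongly irreducible, non-conformal family. Suppose that $X\overset d=A_1X_1+\dots+A_NX_N+b$, where the $X_i$ are independent copies of $X$. Then $X$ is stable.*

Nothing is assumed about the law of $X$. The one-dimensional problem goes back to Pólya and Linnik [KLR]. The multivariate classifications I know allow random coefficients, but require scalars [IM], similarities [MM] or nonnegative matrices [Me].

### Method

Passing to extremal solutions is the idea of Choquet and Deny [De], but their argument needs commutativity. Instead, we generate an extremal orbit from points in the remote past and compare two choices of the first few steps. This resembles the drift argument of Benoist and Quint [BQ]. It produces a joining of the orbit with itself. After the orbit is lifted to matrices of maximal rank, the joining must be the graph of a linear symmetry.

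## 2. Orbits

A *word of length $k$* is a product of $k$ elements of $\Sigma$. We write $|u|$ for the length of a word $u$, with a factorization understood. The convolution power $\tau^k$ is carried by the words of length $k$, and each such word lies in its support.

A *module* is a space obtained from $\mathbb R^d$ by taking $\Gamma$-invariant subspaces, quotients and finite direct sums. We give it a Euclidean norm. Orbits make sense on any module. When taking linear images of Lévy measures, we discard any mass at the origin. Equivariant linear images of orbits are then orbits.

On a module put
$$\psi(x)=1\wedge|x|^2,\qquad P\phi(x)=\int\phi(gx)\,\tau(dg),\qquad h_m=P^m\psi .$$
Constants $C$ never depend on $m$ or on the points involved. We have
$$h_m(x+y)^{1/2}\le h_m(x)^{1/2}+h_m(y)^{1/2},\quad h_m(tx)\le(1\vee t^2)h_m(x),\quad h_m\le Ch_{m+1}.\tag{2.1}$$
The first inequality is Minkowski's. For the last, $\|g^{-1}\|$ is bounded on some set of positive $\tau$-measure, so $\psi\le Ch_1$.

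Call a module *admissible* if all $h_m$ are finite on it. They are then continuous, by dominated convergence. Admissibility passes to quotients and direct sums.

**Lemma 2.1.** *The linear span $V$ of the supports of all terms of an orbit is an admissible module.*

*Proof.* Let $V_m$ be the span of the supports of the $\nu_j$ with $j\ge m$. These spaces decrease, and $gV_{m+1}\subset V_m$ for $g\in\Sigma$. So they stabilize at an invariant subspace. This subspace carries $\nu_j$ for large $j$, hence for all $j$. Thus $V_m=V$ for every $m$.

By (2.1), $\{h_m<\infty\}$ is a subspace. It contains $V_m$, because $\nu_j(h_m)=\nu_{j-m}(\psi)<\infty$ for $j\ge m$. ∎

For the rest of this section, $U$ is a nonzero admissible module. Then each $\tau^k$ is finite on compact subsets of $GL_d(\mathbb R)$.

We write $\nu^i\to\nu$ if $\psi\nu^i\to\psi\nu$ weakly as finite measures on $U\setminus\{0\}$. A *test function* is the square of a bounded Lipschitz function that vanishes at $0$. Our convergence is equivalent to convergence on test functions, since these detect vague convergence and include $\psi$. Sequences of Lévy measures carry the product topology, which is metrizable. For a test function $\phi$, Minkowski's inequality gives
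$$\big|P^m\phi(x)^{1/2}-P^m\phi(y)^{1/2}\big|^2\le C_\phi\,h_m(x-y).\tag{2.2}$$

A *partial orbit of length $n$* satisfies $\eta_j=T\eta_{j+1}$ for $j<n$ and $\eta_j=0$ for $j>n$. Consider partial orbits $\boldsymbol\eta^i$ whose lengths tend to infinity. Call them *tight* if, for each $j$, the measures $h_j\eta_j^i$ have bounded mass and are tight on $U\setminus\{0\}$.

**Lemma 2.2.** *A tight sequence has a subsequence converging to an orbit. A sequence converging to an orbit is tight.*

*Proof.* Choose a subsequence along which every $h_j\eta^i_j$ converges weakly. For $\phi\in C_c(U\setminus\{0\})$, the functions $\psi/h_j$ and $P\phi/h_{j+1}$ are bounded and continuous. So the $\eta_j^i$ converge, and the identity $\eta^i_j(\phi)=\eta^i_{j+1}(P\phi)$ passes to the limit.

Conversely, suppose $\boldsymbol\eta^i$ converges to an orbit $\boldsymbol\eta$. Then $h_j\eta^i_j\to h_j\eta_j$ vaguely. The total masses are $\eta^i_0(\psi)\to\eta_0(\psi)$, so the convergence is weak. ∎

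Call an orbit *normalized* if $\nu_0(\psi)=1$. For $x\ne0$ define the partial orbit
$$K_n(x)=\big(T^{n-j}\delta_x/h_n(x)\big)_{0\le j\le n}.$$
A sequence $(n_i,x_i)$ with $n_i\to\infty$ *generates* $\boldsymbol\nu$ if $K_{n_i}(x_i)\to\boldsymbol\nu$.

**Lemma 2.3.** *The normalized extremal orbits form a Borel set. Every nonzero orbit equals $\int\boldsymbol e\,m(d\boldsymbol e)$ for a unique finite measure $m$ on that set. If $\boldsymbol\nu$ is normalized and extremal, then:*

*(a) $\boldsymbol\nu$ has a generating sequence.*

*(b) If a multiple of $\boldsymbol\nu$ is an integral of orbits, almost all of them are multiples of $\boldsymbol\nu$.*

*(c) Let $F_j$ be Borel maps into a standard Borel space, with $F_j(gx)=F_{j+1}(x)$ for all $g\in\Sigma$. Then there is a single value $c$ such that $F_j=c$ holds $\nu_j$-a.e. for all $j$.*

*Proof.* The map $\boldsymbol\nu\mapsto(h_j\nu_j)$ identifies normalized orbits with the entrance laws of the Markov kernels
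$$h_j(y)\,T\delta_x(dy)/h_{j+1}(x),$$
with time running from $j+1$ to $j$. By Dynkin's theorem [Dy], the extreme entrance laws of a transition function on a standard Borel space form a measurable set, and every entrance law is a unique mixture of them. This gives the first two assertions.

(a) Let $(X_j)$ be the corresponding Markov process. Restricting its law to a tail event gives an orbit dominated by $\boldsymbol\nu$. So each $X_j$ is independent of the tail field. The conditional law of $X_j$ given $X_n,X_{n+1},\dots$ is $h_jK_n(X_n)_j$. Reverse martingale convergence, applied to a countable convergence-determining family, gives $K_n(X_n)\to\boldsymbol\nu$ a.s.

(b) The integral over each measurable set of parameters is a multiple of $\boldsymbol\nu$. Test this against $\psi$ and a countable determining family.

(c) For each Borel set $B$, the sequence $(1_{\{F_j\in B\}}\nu_j)$ is an orbit dominated by $\boldsymbol\nu$. It is therefore $0$ or $\boldsymbol\nu$. ∎

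## 3. Constructing joinings

Let $\mathcal A_k$ be the linear span of the words of length $k$.

**Lemma 3.1.** *(a) On any module, $h_m(ax)\le C_k\,h_{m+k}(\|a\|x)$ for $a\in\mathcal A_k$.*

*(b) On an irreducible module there is an integer $L$ such that $h_m(y)\le Ch_{m+L}(x)$ whenever $|y|\le|x|$.*

*Proof.* (a) For a linear map $\Lambda$ from $\mathcal A_k$ to the module, put $N(\Lambda)=\int\psi(\Lambda v)\,\tau^k(dv)$. This function is lower semicontinuous and positive for $\Lambda\neq0$. So it is bounded below on the unit sphere, and scaling gives $N(\Lambda)\ge c(1\wedge\|\Lambda\|^2)$. For a word $u$, take $\Lambda v=\|a\|uvx$. We obtain
$$\psi(uax)\le c^{-1}\int\psi(\|a\|uvx)\,\tau^k(dv).$$
Now integrate with respect to $\tau^m(du)$.

(b) Choose $L$ with $\mathcal A_0+\dots+\mathcal A_L=\operatorname{span}\Gamma$. For each unit vector $x$, the map $(a_k)\mapsto\sum_{k\le L}a_kx$ is onto. By compactness of the sphere, whenever $|y|\le|x|$ we can write $y=\sum a_kx$ with $\|a_k\|\le C$. Apply (a) and (2.1). ∎

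In the rest of this section, $U$ is admissible and $q:U\to\bar U$ is an equivariant surjection onto an irreducible module. Write $\bar x=qx$, and let $L$ be the integer given by Lemma 3.1(b) for $\bar U$. Call an orbit on $U$ *good* if it is normalized and extremal and none of its terms charges $\ker q$.

Suppose $(n_i,x_i)$ generates a good orbit $\boldsymbol\nu$, and put $z_i=h_{n_i}(x_i)$. For $t>0$ and $j\ge0$,
$$\frac{h_{n_i-j}(tx_i)}{z_i}\to\int\psi(tx)\,\nu_j(dx),\qquad \frac{h_{n_i-j}(t\bar x_i)}{z_i}\to\int\psi(t\bar x)\,\nu_j(dx).\tag{3.1}$$
Both limits are positive, and both tend to $0$ as $t\to0$.

The next lemma says that the first steps from the remote past can be prescribed freely.

**Lemma 3.2.** *If $(n_i,x_i)$ generates a good orbit and $u$ is a word of length $k$, then $(n_i-k,ux_i)$ generates the same orbit.*

*Proof.* Fix $j$ and a test function $\phi$. For $v\in\mathcal A_k$ put
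$$F_i(v)=z_i^{-1}P^{n_i-k-j}\phi(vx_i),\qquad G_i(v)=z_i^{-1}h_{n_i-k}(vx_i).$$
We must show that $F_i(u)/G_i(u)\to\nu_j(\phi)$.

Let $O$ be a compact neighbourhood of $u$ in $GL_d(\mathbb R)$, so that $0<\tau^k(O)<\infty$. The partial orbits
$$\Big(z_i^{-1}\int_OT^{n_i-k-l}\delta_{vx_i}\,\tau^k(dv)\Big)_{l\le n_i-k}$$
are dominated by $K_{n_i}(x_i)$, so they are tight. Each limit point is an orbit dominated by $\boldsymbol\nu$, hence a multiple of $\boldsymbol\nu$. Therefore
$$\int_O\big(F_i-\nu_j(\phi)G_i\big)\,d\tau^k\to0.\tag{3.2}$$

By Lemma 3.1(a) and (3.1), the numbers $F_i(u)$ are bounded. Using also (2.2),
$$\limsup_i\sup_{\|v-u\|\le\delta}\big|F_i(v)^{1/2}-F_i(u)^{1/2}\big|^2\le C\int\psi(\delta x)\,\nu_j(dx).$$
The right side tends to $0$ with $\delta$. The same statements hold for $G_i$. Dividing (3.2) by $\tau^k(O)$ and shrinking $O$, we get $F_i(u)-\nu_j(\phi)G_i(u)\to0$.

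Finally, $u$ is invertible on $\bar U$. By Lemma 3.1(b), for some $c,c',t>0$,
$$h_{n_i-k}(ux_i)\ge c\,h_{n_i-k}(u\bar x_i)\ge c'\,h_{n_i-k-L}(t\bar x_i).$$
So $\liminf G_i(u)>0$ by (3.1). ∎

For good orbits $\boldsymbol\nu,\boldsymbol\nu'$, let $\Omega(\boldsymbol\nu,\boldsymbol\nu')\subset\bar U\oplus\bar U$ be the set of limits of sequences $(\bar x_i,\bar x_i')/r_i$. Here $r_i>0$, and $(n_i,x_i)$ and $(n_i,x_i')$ generate $\boldsymbol\nu$ and $\boldsymbol\nu'$ with the same times $n_i$. This set is invariant under positive scalars. It is closed, by a diagonal argument.

Let $\boldsymbol\nu^{(p)}$ be the normalization of $(\nu_{j+p})_j$. It is good if $\boldsymbol\nu$ is. Indeed, if an orbit $\boldsymbol\eta$ is dominated by $(\nu_{j+p})_j$, then $(T^p\eta_j)_j=c\boldsymbol\nu$ for some $c$, and so $\eta_j=T^p\eta_{j+p}=c\nu_{j+p}$.

**Lemma 3.3.** *For each good $\boldsymbol\nu$ there is a nonzero $y\in\bar U$ such that $(uy,u'y)\in\Omega(\boldsymbol\nu,\boldsymbol\nu^{(p)})$ whenever $|u|-|u'|=p\ge0$.*

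*Proof.* Take a generating sequence. By (3.1), $\bar x_i\ne0$ for large $i$, and we may assume $\bar x_i/|\bar x_i|\to y$. By definition, lowering all times in a generating sequence of $\boldsymbol\nu$ by $p$ gives one of $\boldsymbol\nu^{(p)}$. So by Lemma 3.2, $(n_i-|u|,ux_i)$ generates $\boldsymbol\nu$ and $(n_i-|u|,u'x_i)$ generates $\boldsymbol\nu^{(p)}$. Take $r_i=|\bar x_i|$. ∎

**Lemma 3.4 (joining).** *Let $(w,w')\in\Omega(\boldsymbol\nu,\boldsymbol\nu')$ with $w,w'\ne0$. Let $\mathcal C$ be the closure of $\{(tuw,tuw'):t>0,\ u\in\Gamma\}$. Suppose that every nonzero point of $\mathcal C$ has both coordinates nonzero. Then there is an extremal orbit on $U\oplus U$ that is carried by*
$$\{(x,x'):(\bar x,\bar x')\in\mathcal C\setminus\{0\}\}$$
*and whose marginals are positive multiples of $\boldsymbol\nu$ and $\boldsymbol\nu'$.*

*Proof.* Take sequences as in the definition of $\Omega$. Put $z_i=h_{n_i}(x_i)$, $z_i'=h_{n_i}(x_i')$ and
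$$\eta_j^i=(z_i+z_i')^{-1}T^{n_i-j}\delta_{(x_i,x_i')}.$$

*Tightness.* Both marginal sequences are tight. Fix $j$ and $\varepsilon>0$. Choose a compact $K\subset U\setminus\{0\}$ outside which all marginals have $h_j$-mass at most $\varepsilon$. Then choose a closed ball $B$ outside which they have mass at most $\varepsilon/\max_Kh_j$. Since $h_j(x,x')\le h_j(x)+h_j(x')$, the measure $h_j\eta_j^i$ gives mass at most $4\varepsilon$ to the complement of $(K\times B)\cup(B\times K)$.

So a subsequence converges to an orbit $\boldsymbol\eta$. Its marginals are $\beta\boldsymbol\nu$ and $(1-\beta)\boldsymbol\nu'$ for some $\beta\in[0,1]$. In particular $\boldsymbol\eta\neq0$.

*Support.* Consider the test function $\phi(x,x')=1\wedge\operatorname{dist}((\bar x,\bar x'),\mathcal C)^2$. By the definition of $\mathcal C$,
$$P^{n_i-j}\phi(x_i,x_i')\le h_{n_i-j}(\bar x_i-r_iw)+h_{n_i-j}(\bar x_i'-r_iw').$$
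Since $w\ne0$, we have $|\bar x_i-r_iw|=o(|\bar x_i|)$. For $j\ge L$, Lemma 3.1(b) and (3.1) show that the first term is $o(z_i)$. Likewise the second is $o(z_i')$. Hence $(\bar x,\bar x')\in\mathcal C$ holds $\eta_j$-a.e. for $j\ge L$. It then holds for all $j$, because $\mathcal C$ is $\Gamma$-invariant.

The marginals do not charge $\ker q$, and $(x,x')\neq0$ a.e. So $(\bar x,\bar x')\ne0$ a.e., and by hypothesis both coordinates are nonzero. By Lemma 2.3(b), almost every extremal component of $\boldsymbol\eta$ has the required properties. ∎

## 4. Proof of Theorem 1

For an irreducible module $\bar U$, let $\mathcal S$ be the closure of $\{tu:t>0,\ u\in\Gamma\}$ in $\operatorname{End}(\bar U)$. It is a semigroup. Let $\pi\in\mathcal S$ have the least nonzero rank, and put $W=\pi\bar U$.

**Lemma 4.1.** *(a) There is $C_0$ such that $|uw|/|w|\le C_0|uw'|/|w'|$ for all $u\in\Gamma$ and all nonzero $w,w'\in W$.*

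*(b) Suppose $\bar U$ is not flat. For every $y\ne0$ and $M>1$ there are words $u,u'$ of equal length with $|\pi u'y|>M|\pi uy|>0$.*

*Proof.* (a) Otherwise some limit of the matrices $u\pi/\|u\pi\|$ is a nonzero element of $\mathcal S$ whose kernel strictly contains $\ker\pi$.

(b) Suppose this fails for some $y$ and $M$. Let $B$ be a finite set of words spanning $\operatorname{span}\Gamma$. By irreducibility,
$$v\mapsto\max_{b,b'\in B}|\pi bvb'y|$$
is a norm on $\operatorname{End}(\bar U)$. For words $u$ of any one length, the nonzero values of $|\pi uy|$ agree within a factor $M$. Hence $\{\log\|v\|:|v|=n\}$ is covered by $|B|^2$ intervals whose lengths are bounded independently of $n$. Norms here are taken on $\bar U$.

Fix $g\in\Sigma$ and a word $v$ of length $l\geq1$. Slide a window of length $Nl$ along the string $v^Ng^{Nl}$, one letter at a time. Only finitely many letters occur, and all are invertible. So each move changes the log-norm of the window by an amount bounded independently of $N$. Together with the covering, this shows that $\log\|v^N\|-\log\|g^{Nl}\|$ is bounded in $N$.

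Thus $v$ has spectral radius $\lambda^{l}$, where $\lambda$ is the spectral radius of $g$. The matrices $\Sigma/\lambda$ therefore generate an irreducible semigroup in which every spectral radius is $1$. By a theorem of Protasov and Voynov [PV, Theorem 2], the invertible elements of such a semigroup are orthogonal in a common basis. So $\bar U$ is flat, a contradiction. ∎

The decomposition in Theorem 1 follows from Lemmas 2.1 and 2.3. Now let $\boldsymbol\nu$ be extremal, and let $V$ be as in Lemma 2.1. Choose an irreducible quotient $q_0:V\to\bar U$. By Lemma 2.3(c), the indicator of $\ker q_0$ is a.e. constant. Since the supports span $V$, no $\nu_j$ charges $\ker q_0$.

**Step 1: a maximal lift.** View elements of $V^k$ as $d\times k$ matrices $Y$. A *lift* is an extremal orbit on some $V^k$ whose first-column marginal is a positive multiple of $\boldsymbol\nu$. For example, $\boldsymbol\nu$ itself is a lift.

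Since $\ker(gY)=\ker Y$, Lemma 2.3(c) shows that $\ker Y\subset\mathbb R^k$ is a.e. one fixed subspace. So a lift has a well-defined rank, which is at most $d$, and its first column is a.e. nonzero.

Choose a lift of maximal rank. Delete redundant columns, keeping the first. This is an equivariant isomorphism on a subspace carrying the lift, so extremality is preserved. We obtain a normalized lift $\boldsymbol\rho$ on $V^k$ whose rank $k\le d$ is maximal among all lifts. It is good for $q(Y)=q_0(Ye_1)$.

**Step 2: joinings are linear symmetries.** Suppose $(w,w')\in\Omega(\boldsymbol\rho,\boldsymbol\rho^{(p)})$ with $w,w'\in W\setminus\{0\}$. By Lemma 4.1(a), the points $(\xi,\xi')$ of the cone $\mathcal C$ satisfy
$$C_0^{-1}\frac{|w'|}{|w|}|\xi|\le|\xi'|\le C_0\frac{|w'|}{|w|}|\xi|.$$
So Lemma 3.4 gives an extremal orbit on pairs $(Y,Y')\in V^{2k}$. This orbit is again a lift, so its rank is at most $k$. Its kernel is constant, and the $k$ columns of $Y$ are independent a.e. Hence $Y'=YR$ a.e. for one fixed matrix $R$. This matrix is invertible because $Y'$ has rank $k$. We conclude that, for some $\chi>0$,
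$$\rho_0^R=\chi\rho_p,\qquad |q(YR)|\ge C_0^{-1}\frac{|w'|}{|w|}\,|q(Y)|\quad\rho_0\text{-a.e.}\tag{4.1}$$

Let $y$ be given by Lemma 3.3 for $\boldsymbol\rho$. Since $\Omega$ is a closed cone and $\pi\in\mathcal S$,
$$(\pi uy,\pi u'y)\in\Omega(\boldsymbol\rho,\boldsymbol\rho^{(p)})\qquad\text{whenever }|u|-|u'|=p\ge0.\tag{4.2}$$

**Step 3: assertion (1).** For every word $v$, irreducibility gives a word $b$ with $\pi bvy\ne0$. So there are words $u,u'$ with $|u|>|u'|$ and $\pi uy,\pi u'y\ne0$. Then (4.1) holds with $p\ge1$. Right multiplication commutes with $T$, so $(T^p\rho_0)^R=\chi\rho_0$. This is (1) with $Q=R^{-1}$.

**Step 4: assertion (2).** Suppose $\bar U$ is flat. In the corresponding norm, apply Lemma 2.3(c) to $F_j(Y)=\lambda^j|q(Y)|$. It shows that $|q(Y)|$ is a positive constant $\rho_0$-a.e. A Lévy measure carried by a set bounded away from $0$ is finite.

Suppose $\bar U$ is not flat. By Lemma 4.1(b) and (4.2), we obtain (4.1) with $p=0$ and $|w'|\ge2C_0|w|$. The tail $H(t)=\rho_0\{|q(Y)|>t\}$ then satisfies $\chi H(t)\ge H(t/2)$. Since $H$ is not identically zero and tends to $0$ at infinity, $\chi>1$.

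So a suitable multiple of $\rho_0$ satisfies (1) and (2).

**Step 5: the converse.** If $\rho$ satisfies (1), put $\rho_{np}=\kappa^{-n}\rho^{Q^{-n}}$ and fill in the other terms by applying $T$. They are Lévy measures because $\psi\le Ch_1$. Their first-column marginals form an orbit. ∎

## 5. Rigidity

We prove the first assertion of Theorem 3. Here $U=\bar U=\mathbb R^d$. Let $\mathcal P$ be the closure of
$$\{(tu,tu'):t>0,\ |u|=|u'|\}$$
in $\operatorname{End}(\mathbb R^d)^2$. It is a subsemigroup of $\mathcal S\times\mathcal S$. It contains the diagonal and is invariant under exchanging the coordinates.

**Proposition 5.1.** *If $f$ is strongly irreducible and not conformal, there is $\pi\ne0$ with $(\pi,c\pi)\in\mathcal P$ for every $c>0$.*

This is a non-arithmeticity statement of the kind studied in [GR]. We need it for words of equal length, and we give a direct proof.

*Proof.* **Step 1: a projection.** Let $r$ be the least nonzero rank in $\mathcal S$. If $r=d$, then $\{s\in\mathcal S:|\det s|=1\}$ is a compact semigroup of invertible matrices. It is then a compact group, so $f$ is conformal. Hence $r<d$.

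Take $\pi_0\in\mathcal S$ of rank $r$ and a word $b$ with $\pi_0b\pi_0\ne0$. Then $\pi_0b$ and its square both have rank $r$, so $\pi_0b$ has exactly $r$ nonzero eigenvalues, counted with multiplicity. By approximation, some word $a$ has $r$ eigenvalues strictly larger in modulus than the rest. Let $\pi$ be the corresponding spectral projection, and let $W$ be its range.

Every limit point of $a^n/\|a^n\|$ is a nonzero element of $\mathcal S$ vanishing on $\ker\pi$. So it is invertible on $W$. With $\lambda=|\det(a|_W)|^{1/r}$, it follows that the powers of $\lambda^{-1}a|_W$ are relatively compact in $GL(W)$. Hence they accumulate at the identity.

Put $\varepsilon_n=\|\lambda^{-n}a^n(1-\pi)\|$. These numbers are positive and tend to $0$. Along a subsequence, used from now on,
$$\lambda^{-n}a^n\to\pi,\qquad J_n:=\varepsilon_n^{-1}\lambda^{-n}a^n(1-\pi)\to J\ne0.$$
In particular $\pi\in\mathcal S$ and $\pi J=J\pi=0$.

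**Step 2: a group.** Identify $\pi\operatorname{End}(\mathbb R^d)\pi$ with $\operatorname{End}(W)$. All elements of $D=\pi\mathcal S\pi\setminus\{0\}$ are invertible on $W$. As in Step 1, $D$ is therefore a group of similarities for some inner product on $W$. Put
$$E=\{R\in D:(\pi,R)\in\mathcal P\}.$$
For $A,B\in D$, multiplication by diagonal pairs shows that $(A,B)\in\mathcal P$ if and only if $A^{-1}B\in E$. Hence $E$ is a closed subgroup of $GL(W)$. It suffices to show that its Lie algebra $\mathfrak e$ contains a nonzero scalar.

**Step 3: small elements of $E$.** For $g,v\in\Gamma$, the words $a^nga^nva^n$ and $a^{2n}gva^n$ have equal length. Therefore $(\pi g\pi v\pi,\pi gv\pi)\in\mathcal P$. Replacing $v$ by $a^nv$ and dividing by $\lambda^n$ gives
$$(A_n,\ A_n+\varepsilon_n\pi gJ_nv\pi)\in\mathcal P,\qquad\text{where } A_n\to A:=\pi g\pi v\pi .$$
If $A\ne0$, then $E$ contains the elements $I_W+\varepsilon_n(A^{-1}\pi gJv\pi+o(1))$. Taking their $\lfloor t/\varepsilon_n\rfloor$-th powers shows that $A^{-1}\pi gJv\pi\in\mathfrak e$. So for all $g,v\in\Gamma$,
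$$\det(A)\operatorname{adj}(A)\,\pi gJv\pi\in\mathfrak e,$$
where the determinant and adjugate are taken on $W$.

This is a polynomial condition in $(g,v)$. It therefore holds on the real Zariski closure $G$ of $\Gamma$, which is a Lie group with finitely many components. Let $\mathfrak g$ be its Lie algebra. Put $g=e^{tX}$ and $v=e^{tY}$, and take the coefficient of $t^2$. We get
$$\pi XJY\pi\in\mathfrak e\qquad\text{for all }X,Y\in\mathfrak g.\tag{5.1}$$

**Step 4: $JY\pi\ne0$ for some $Y\in\mathfrak g$.** The algebra $\mathfrak g$ acts irreducibly, since a $\mathfrak g$-invariant subspace has a finite $G$-orbit.

Let $a_h\in G$ be the hyperbolic part in the real Jordan decomposition of $a$. Let $V_1=W,V_2,\dots$ be its eigenspaces, in decreasing order of eigenvalue. Comparing growth rates shows that $J$ vanishes on $V_i$ for $i\ne2$.

Write $\mathfrak g=\mathfrak n\oplus\mathfrak p$, according to whether the eigenvalue of $\operatorname{Ad}a_h$ is $<1$ or $\ge1$. Then $\mathfrak pW\subset W$ and $\mathfrak nV_i\subset\bigoplus_{l>i}V_l$. Irreducibility and the Poincaré–Birkhoff–Witt theorem give
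$$\mathbb R^d=W+\mathfrak nW+\mathfrak n^2W+\cdots.$$
The map $J$ kills every term except possibly $\mathfrak nW$. Since $J\ne0$, there is $Y\in\mathfrak g$ with $Z:=JY\pi\ne0$.

**Step 5: a scalar.** We have
$$Z=\lim_n\varepsilon_n^{-1}(1-\pi)(a^nYa^{-n})\pi.$$
The linear space $(1-\pi)\mathfrak g\pi$ is closed, so $Z=(1-\pi)Y'\pi$ for some $Y'\in\mathfrak g$.

By Mostow's theorem [Mo], nested completely reducible real algebraic groups are simultaneously self-adjoint for some inner product. Apply this to $G$ and the Zariski closure of $\{a_h^n\}$. Then $\mathfrak g^*=\mathfrak g$. Also $a_h$ is normal, so $\pi^*=\pi$. Taking $X=Y'^*$ in (5.1) gives $Z^*Z\in\mathfrak e$.

This element has real eigenvalues, not all zero. It lies in the Lie algebra of a group of similarities. So, in a suitable inner product, it is a scalar plus a skew-symmetric map. A skew-symmetric map with real eigenvalues is zero. Hence $Z^*Z$ is a nonzero scalar on $W$. ∎

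Let $\boldsymbol\nu$ be a normalized extremal orbit. By Lemma 2.1 and irreducibility, $\mathbb R^d$ is admissible. Take $y$ from Lemma 3.3 and a word $b$ with $w:=\pi by\ne0$. Since $(\pi b,c\pi b)\in\mathcal P$, we have $(w,cw)\in\Omega(\boldsymbol\nu,\boldsymbol\nu)$ for every $c>0$.

The joining of Lemma 3.4 is then carried by the graph $x'=cx$. Hence $c_*\boldsymbol\nu=\chi(c)\boldsymbol\nu$. The function $\chi$ is multiplicative, and it is monotone, as one sees by comparing tails. So $\chi(c)=c^\alpha$. Since $\nu_0$ is a nonzero Lévy measure, $0<\alpha<2$. Thus all $\nu_j$ are $\alpha$-stable. ∎

## 6. From Lévy measures to laws

We identify a law with its triplet and write $C_\mu$ for its cumulant function. For proper $f$, the mapping $\Phi=\Phi_f$ is defined everywhere, and
$$C_{\Phi\mu}(z)=\int C_\mu(g^{\mathsf T}z)\,\tau(dg).$$
It sends the covariance $A$ to $\int gAg^{\mathsf T}\tau(dg)$. It sends $\delta_b$ to $\delta_{Mb}$, where $M=\int f\,ds$. The matrix $M$ acts invertibly on $M^d\mathbb R^d$.

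**Proposition 6.1.** *For proper $f$, $\mathfrak R_\infty(f)=\mathfrak B(f)$. This class is closed under weak convergence, convolution and positive convolution powers.*

*Proof.* The last two closure properties follow from linearity in the cumulant. The mapping $\Phi$ is continuous by dominated convergence, since $|C_\mu(z)|\le C(1+|z|^2)$ uniformly on compact sets of laws.

A set of laws is relatively compact up to shifts exactly when $\operatorname{tr}A$ and $\nu(\psi)$ are bounded on it and $\int\psi(tx)\,\nu(dx)\to0$ uniformly as $t\to0$. Each of these quantities for $\mu$ is at most $C$ times its value for $\Phi\mu$. So this property passes to preimages under $\Phi$.

Let $\mathfrak K$ be the set of weak limits of laws $\mu^i\in\operatorname{Range}(\Phi^{n_i})$ with $n_i\to\infty$. It is closed, and $\mathfrak B(f)\subset\mathfrak R_\infty(f)\subset\mathfrak K$. Given such a sequence $\mu^i\to\mu$, write $\mu^i=\Phi^{d+1}\sigma^i$ with $\sigma^i\in\operatorname{Range}(\Phi^{n_i-d-1})$.

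Along a subsequence, $\sigma^i*\delta_{-b_i}$ converges for suitable $b_i$. Then $M^{d+1}b_i$ converges, and hence so does $M^db_i$. So $\Phi^d\sigma^i$ converges to an element of $\mathfrak K$ that $\Phi$ maps to $\mu$. Iterating gives $\mathfrak K\subset\mathfrak B(f)$. ∎

**Proof of Corollary 2.** Let $\mu_j=(A_j,\nu_j,\gamma_j)$ satisfy $\mu_j=\Phi\mu_{j+1}$, and write $\boldsymbol\nu=\int\boldsymbol e\,m(d\boldsymbol e)$. Put
$$\mu^G=\Phi^d(A_d,0,\gamma_d),\qquad\mu^{\boldsymbol e}=\Phi^d(0,e_d,0).$$
For $n\ge d$, the law $\Phi^n(0,e_n,0)$ differs from $\mu^{\boldsymbol e}$ by a shift in $M^d\mathbb R^d=M^n\mathbb R^d$. Hence $\mu^{\boldsymbol e}\in\mathfrak R_\infty(f)$. The same argument applies to $\mu^G$. By Fubini's theorem,
$$C_{\mu_0}=C_{\mu^G}+\int C_{\mu^{\boldsymbol e}}\,m(d\boldsymbol e).$$
At each $z$ the integrand is bounded and continuous in $\boldsymbol e$. Approximating $m$ weakly by finitely supported measures exhibits $\mu_0$ as a limit of convolutions of $\mu^G$ with powers of the $\mu^{\boldsymbol e}$. By Theorem 1 these laws are of the stated types. The reverse inclusion is Proposition 6.1. ∎

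**End of the proof of Theorem 3.** The same approximation of $m$, applied to $\nu_0=\int e_0\,dm$, shows that $\mathfrak B(f)\subset L_\infty$. For proper $f$, the laws $\mu^G$ and $\mu^{\boldsymbol e}$ above are stable. ∎

**Proof of Theorem 4.** Fix $\alpha\in(0,2]$. Let $F$ range over the continuous even functions that are homogeneous of degree $\alpha$. By [GL, Theorem A], strong irreducibility and proximality give $\kappa>0$, such a function $H$ positive off the origin, and a symmetric probability measure $\sigma_\alpha$ on the sphere, with
$$PH=\kappa H,\qquad\sigma_\alpha(PF)=\kappa\sigma_\alpha(F).$$
We recall the standard argument that
$$F_n:=P^nF/(\kappa^nH)\to\sigma_\alpha(F)/\sigma_\alpha(H)\quad\text{uniformly}.\tag{6.1}$$

We may take $F$ Lipschitz on the sphere. Since $\int\|g\|^\alpha d\tau^n\le C\kappa^n$, the $F_n$ are equicontinuous on projective space. Each $F_n(x)$ is an average of the values $F_{n-k}(ux)$ under a measure equivalent to $\tau^k(du)$. So $\max F_n\downarrow c_+$ and $\min F_n\uparrow c_-$.

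Pass to a subsequence along which $F_{n-k}\to G_k$ for all $k$. Choose $x_\pm$ with $G_0(x_\pm)=c_\pm$. Then $G_k(ux_\pm)=c_\pm$ for all words of length $k$.

In Section 5 we now have $r=1$. Some word $b$ has $\pi bx_+\ne0$ and $\pi bx_-\ne0$, since neither polynomial vanishes identically on the identity component of $G$. The lines through $a^nbx_\pm$ both converge to $W$. Equicontinuity gives $c_+=c_-$. Integrating against $H\sigma_\alpha$ identifies the constant and proves (6.1).

The spectral measures $\lambda_j$ of a symmetric $\alpha$-stable orbit satisfy $\lambda_j(F)=\lambda_{j+n}(P^nF)$. By (6.1), $\lambda_j=c\kappa^{-j}\sigma_\alpha$. So for each $\alpha<2$ there is exactly one normalized symmetric $\alpha$-stable orbit.

Its extremal components are stable by Theorem 3. Almost all of them have index $\alpha$, by uniqueness of Laplace transforms applied to the tails. If $\boldsymbol e$ is any normalized extremal orbit of index $\alpha$, the symmetric orbit equals $(\boldsymbol e+\check{\boldsymbol e})/2$. By uniqueness of the decomposition, $\boldsymbol e$ and $\check{\boldsymbol e}$ are the only normalized extremal orbits of index $\alpha$. They may coincide.

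The Lusin–Novikov theorem gives a Borel choice $\alpha\mapsto\boldsymbol e$. Put $s_\alpha=e_0$. Then the initial terms of orbits are exactly the Lévy measures in the statement.

Next apply (6.1) with $\alpha=2$ to quadratic forms. It shows that the solutions of $A_j=\int gA_{j+1}g^{\mathsf T}d\tau$ in covariance matrices are exactly $A_j=c\kappa^{-j}A_*$, where $A_*=\int\xi\xi^{\mathsf T}\sigma_2(d\xi)$. Finally, $\gamma$ is unrestricted because $M$ is invertible. ∎

**Proof of Corollary 5.** Iterating the equation represents $X$, up to shifts, as the row sums of a null array. So $X$ is infinitely divisible, say with triplet $(A,\nu,\gamma)$. With $\tau=\sum\delta_{A_i}$, we have $T\nu=\nu$ and $A=\sum A_iAA_i^{\mathsf T}$.

By Theorem 3, in polar coordinates
$$\nu=\int\lambda_\alpha(d\xi)\,r^{-1-\alpha}dr\;m(d\alpha)$$
with probability measures $\lambda_\alpha$. This representation is unique, by uniqueness of Laplace transforms. So for $m$-a.e. $\alpha$, the $\alpha$-stable component is fixed by $T$. Its support spans $\mathbb R^d$ by irreducibility. Hence
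$$\int\|g\|^\alpha\tau^n(dg)\asymp\iint|g\xi|^\alpha\lambda_\alpha(d\xi)\,\tau^n(dg)=1\qquad\text{uniformly in }n.$$
If $A\ne0$, its range is invariant, so $A$ is positive definite. The same estimate then holds with $\alpha=2$.

Since $\max\|A_i\|<1$, the estimate can hold for at most one $\alpha\in(0,2]$. So $X$ is stable, possibly Gaussian or constant. ∎

**Remark 6.2 (scalar kernels).** Here the classical argument of [De] suffices, and it gives the sharp form of the theorem of [MS]; compare [Z]. For extremal $\boldsymbol\nu$ and any Borel set $O$, the sequence $(\int_Og_*\nu_{j+1}\,d\tau)_j$ is an orbit dominated by $\boldsymbol\nu$. It follows that $c_*\boldsymbol\nu$ is a multiple of $\boldsymbol\nu$ for every $c$ in the closed group $\Delta$ generated by ratios of elements of $\Sigma$.

Consequently, for proper scalar $f$, we have $\mathfrak R_\infty(f)=L_\infty$ if and only if $\Delta=(0,\infty)$. There are three cases.

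- If $\Delta=(0,\infty)$, extremal orbits are stable. Also $\Phi_f$ maps $L_\infty$ onto itself, because $M\ne0$ and $\int|f|^\alpha ds$ is bounded above and below on $(0,2]$.
- If $\Delta$ contains a negative number, one-sided stable laws are excluded.
- If $\Delta\subset b^{\mathbb Z}$ with $b>1$, the atomic measure $\sum_{n\in\mathbb Z}b^{-n}\delta_{b^nx}$ satisfies (1). So laws outside $L_\infty$ occur.

## 7. Sharpness

**Example 7.1 (linear images are needed).** For $0<c<1$ and $\xi\in\{0,1-c\}$, give weight $dc$ to $g_{c,\xi}=\left(\begin{smallmatrix}c&0\\c\xi&c^2\end{smallmatrix}\right)$. This kernel is proper and has no flat factor. In the coordinates $(x,y)=(t,tz+t^2)$, the matrix $g_{c,\xi}$ acts by $(t,z)\mapsto(ct,cz+\xi)$. A direct computation shows that $T$ fixes the Lévy measure $t^{-2}dt\,dz$ on $D=\{t>0,\ 0\le z\le1\}$.

Let $\boldsymbol\eta$ be any nonzero orbit carried by $D$. By Remark 6.2, its $t$-marginals have full support. Applying $g_{c,1-c}\,g_{\varepsilon,0}$ to $\eta_2$ and letting $\varepsilon\to0$ shows that $\eta_0$ has support $\overline D$.

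A linear automorphism $R$ of $\overline D$ preserves its tangent cone $\{0\le y\le x\}$ at the origin and its asymptotic direction $(0,1)$. So $R^2$ fixes three lines and is a scalar, which must be $1$. Hence no extremal component of this fixed point is operator-semistable.

**Example 7.2 (invertibility is needed).** Give unit weight to $\left(\begin{smallmatrix}1/2&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1/2&1\\0&0\end{smallmatrix}\right)$. Then $T^n\delta_{(0,1)}$ increases to the fixed Lévy measure
$$\nu=\delta_{(0,1)}+\sum_{k\ge0}2^k\delta_{(2^{-k},0)}.$$
Any orbit with mass $c$ at $(0,1)$ dominates $c\nu$ in every term. It follows that the constant orbit is extremal.

The measure $\nu$ is infinite and has bounded support, which is incompatible with (2). Indeed, if $\rho^R=\chi\rho$ with $\chi>1$, then $\sum_{n\geq0}\psi(YR^{-n}e_1)<\infty$ a.e. A bounded two-sided linear recurrence sequence that tends to $0$ at one end is zero. So a first-column marginal with bounded support must vanish.

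**Example 7.3 ($\mathfrak B(f)$ is needed for general improper integrals).** Let $d=1$ and $\tau=\sum_{n\ge1}2^{n!}\delta_{2^{-n!}}$. For $w:\mathbb Z\to[0,\infty)$ put
$$\nu_w=\sum_zw(z)2^{-z}(\delta_{2^z}+\delta_{-2^z}).$$
We claim that for *every* $w:\mathbb Z\to[1,2]$, the law $(0,\nu_w,0)$ lies in $\mathfrak R_\infty(f)$.

Fix $m$. Let $r(n)$ be the number of ordered representations of $n$ as a sum of $m$ of the numbers $1!,2!,\dots$. This function is bounded, by induction on $m$, since there are at most $m$ choices for the largest term. The operator $T^m$ sends the weight $1_{\{b\}}$ to $r(b-\cdot)$.

Given $z$ and finitely many $b_l$, take $b=z+mN!$ with $N$ large. If $s,s'$ are sums of $m$ factorials and $s-s'=mN!+z-b_l$, then comparing terms of index below, equal to and above $N$ gives $s=mN!$. So the support of $r(b-\cdot)$ contains $z$, and it meets the supports of the $r(b_l-\cdot)$ at most in $z$.

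Now enumerate $\mathbb Z$. For each $z$ in turn, add finitely many such translates, with coefficients at most $1/\sup r$, until the sum at $z$ equals $w(z)$. Finished points are never changed, and points not yet treated receive at most $1$. The resulting coefficients $w'$ satisfy $T^m\nu_{w'}=\nu_w$. All intermediate measures are symmetric Lévy measures, so the integrals converge. This proves the claim.

On the other hand, if $\nu_w$ begins an orbit, the first paragraph of Remark 6.2 shows that $w$ is a mixture of exponentials. Being bounded, it is constant. So $\mathfrak R_\infty(f)\ne\mathfrak B(f)$.

For improper integrals, our theorems describe the Lévy measures. The additional centering conditions needed for convergence, studied for particular kernels in [S2, SU], are not addressed here.
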